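\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\eps}{\varepsilon}
\newcommand{\pE}{\tilde{\mathbb{E}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\title{Tight Lasserre Bounds for the Min-Sum Single Machine Scheduling Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the Min-sum single machine scheduling problem $1||\sum f_j$, Kurpisz, Lepp\"anen and Mastrolilli showed that the Lasserre hierarchy has an unbounded integrality gap at level $\Omega(\sqrt n)$, even when the objective is imposed as a constraint. Their instances have exponentially long jobs, and hence exponentially large time-indexed relaxations.

We show that long jobs are not needed for a polynomial lower bound: a gap of $k$ survives $\Omega((n/k)^{1/4})$ levels when all jobs have the same length $O(k)$. More generally, we determine the worst gap up to absolute constant factors, for every number of jobs, every level $t\ge1$ and every bound $P$ on the lengths. It tends to infinity exactly when $P\to\infty$ and $t=o(\min\{\sqrt n,\,n^{1/4}\sqrt{\log P}\})$. We also determine the gap for Min-number of tardy jobs, where long jobs turn out to be necessary. Finally, for arbitrary lengths and cost functions, the gap falls to $1+\eps$ at level $O_\eps(\sqrt n\log^2 n)$.
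\end{abstract}

\section{Introduction}

In the \textsc{Min-sum single machine} scheduling problem $1||\sum f_j$, each of $n$ jobs has a positive integer length $p_j$ and a nondecreasing cost function $f_j$ with nonnegative integer values. We seek an order of the jobs whose completion times $C_j$ minimize $\sum_j f_j(C_j)$. Two easy special cases matter here, both given by positive integer due dates $d_j$. In \textsc{Min-number of tardy jobs}, job $j$ costs $1$ if $C_j>d_j$ and $0$ otherwise; the Moore--Hodgson algorithm solves it~\cite{Moore}. In \textsc{Total tardiness}, job $j$ costs $\max\{0,C_j-d_j\}$; if all lengths are equal, sorting by due date is optimal.

Bansal and Pruhs~\cite{BP} found the first constant factor approximation for $1||\sum f_j$, and Cheung, Mestre, Shmoys and Verschae~\cite{CMSV} obtained the factor $4+\eps$. Both start from a covering LP with an unbounded integrality gap and repair it with exponentially many \emph{Knapsack-Cover} (KC) inequalities~\cite{CFLP}.

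Kurpisz, Lepp\"anen and Mastrolilli~\cite{KLM15,KLM17}, following~\cite{Mas}, asked whether the Lasserre hierarchy can take the place of these inequalities once the objective is written as a constraint. They proved that a gap of $k$ remains at level $\sqrt n/k-1$ for \textsc{Min-number of tardy jobs}. We know of no stronger published bound. The job lengths in their instance form a geometric progression with $\sqrt n$ terms and a very large ratio. Their result therefore says little about instances whose time-indexed LP has polynomial size. It also leaves open whether general cost functions are hard for many more than $\sqrt n$ levels.

We settle both points. Let $\Gamma(n,t,P)$ be the worst gap of the time-indexed LP at level $t$, over instances with at most $n$ jobs of length at most $P$. We prove that for all $n,t\ge1$ and $P\ge2$, with absolute implied constants,
\begin{equation}\label{eq:main}
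\Gamma(n,t,P)=\Theta\left(1+\min\left\{P,\ \frac{n}{t^2},\ \frac{n}{t^4}\log^2\Big(2+\frac{Pt^4}{n}\Big)\right\}\right)
\end{equation}
(Theorems~\ref{thm:lower} and~\ref{thm:upper}). The lower bound holds for \textsc{Total tardiness} with equal lengths. In particular, a gap of $k$ remains at level $\Omega((n/k)^{1/4})$ with jobs of length $O(k)$; for fixed $k$ the LP then has only $O(n^2)$ variables. With lengths of $O(\sqrt n)$ bits the same gap remains at level $\Omega(\sqrt{n/k})$.

Let $\Gamma_U$ be the corresponding quantity for \textsc{Min-number of tardy jobs} and the LP of~\cite{KLM15}. With $L=\log P$, we prove
\begin{equation}\label{eq:mainU}
\Gamma_U(n,t,P)=\Theta\left(1+\min\left\{\frac n{t^2},\ \frac{L}{t\,(t+\log L)}\right\}\right)
\end{equation}
(Theorems~\ref{thm:lower} and~\ref{thm:upperU}). So for this special case, lengths of $\Theta(n)$ bits are necessary and sufficient for a large constant gap at level $\Omega(\sqrt n)$.

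The lower bounds come from a product distribution whose factors have a tail heavy enough for the covering constraints and light enough for the budget constraint (Section~\ref{sec:product}). For the upper bounds we show that the hierarchy approximately derives every KC inequality that involves few jobs that are both long and cheap. The other KC inequalities can be satisfied at little extra cost (Section~\ref{sec:upper}).

Formula~\eqref{eq:main} would still allow a small constant gap to last for $\Omega(n)$ levels. Our last result excludes this: for arbitrary lengths and costs, the gap is at most $1+\eps$ at level $O_\eps(\sqrt n\log^2n)$ (Theorem~\ref{thm:conv}). By~\eqref{eq:main} this level is optimal up to the factor $\log^2 n$. We do not know whether that factor can be removed.

\section{The Lasserre Hierarchy}\label{sec:las}

\paragraph{Related work.}
For background on the hierarchy see~\cite{Las,Lau}. Karlin, Mathieu and Nguyen~\cite{KMN} showed that it converges quickly for knapsack, by conditioning on the expensive items. For the single constraint $\sum_i x_i\ge1/P$ without a budget constraint, Kurpisz~\cite{Kur} used approximate degree to prove that $\Omega(\min\{n,\sqrt{n\log P}\})$ levels are needed for exactness. Upper bounds through Chebyshev polynomials appear in~\cite{KPW,KSZ}. We use the same link with polynomial approximation, but have to handle many constraints that share one budget.

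Several other ingredients have earlier sources. Lemma~\ref{lem:interp} is a variant of \v Spalek's dual polynomial for OR~\cite{Spa}; see~\cite{BKT} for the decay of such polynomials and~\cite{Erd} for their relation to zeros of high order. The polynomial in Lemma~\ref{lem:kc} is of the kind used in~\cite{KLS}. Section~\ref{sec:conv} draws on reweighting~\cite{BKS}, on sampling along a tree decomposition (cf.~\cite{BO}), and on cutting cost functions at randomly shifted thresholds~\cite{HMW,AHMVW}.

\paragraph{Notation and the formal definition.}
Polynomials in $0/1$ variables are reduced modulo $x_i^2=x_i$. We write $x_I=\prod_{i\in I}x_i$, and $\log$ has base $2$. The following is the moment matrix definition used in~\cite{KLM15}, with $y_I=\pE x_I$.

\begin{definition}
A \emph{level $t$ solution} of a system of linear inequalities $g_\ell\ge0$ is a linear functional $\pE$ on the polynomials of degree at most $2t+2$ such that
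\[
\pE 1=1,\qquad \pE q^2\ge0\ \text{ if }\deg q\le t+1,\qquad \pE[g_\ell q^2]\ge0\ \text{ if }\deg q\le t .
\]
\end{definition}

Throughout, $t\ge1$. We say that $\pE$ \emph{satisfies} a linear inequality $g\ge0$ if the last condition holds for $g$. The satisfied inequalities include $0\le x_i\le1$ and are closed under nonnegative combinations.

If $\deg q=d\le t$ and $\pE q^2>0$, then the \emph{reweighting} $f\mapsto\pE[q^2f]/\pE q^2$ is a level $t-d$ solution. For $q=x_I$ this is called \emph{conditioning}. The next lemma collects standard facts, which are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:facts}
Let $\pE$ be a level $t$ solution.
\begin{enumerate}
\item[(a)] If $|I|\le t+1$, then $\pE x_I\ge0$. If moreover $\pE x_I=0$, then $\pE x_J=0$ for all $J\supseteq I$ with $|J|\le2t+2$.
\item[(b)] Let $\pE$ satisfy $\sum_ic_ix_i\le T$, where $c\ge0$. If $|I|\le t$ and $\sum_{i\in I}c_i>T$, then $\pE x_I=0$.
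\item[(c)] Let $\pE$ satisfy $z\le h$, where $z=\sum_{j\in B}x_j$. Suppose that $i=|I\cap B|<h$, that the polynomial $\phi$ is nonnegative on $[i,h]$, and that $|I|+\frac12\deg\phi\le t$. Then $\pE[x_I\phi(z)]\ge0$.
\end{enumerate}
\end{lemma}

\section{Product Solutions}\label{sec:product}

In this section $M\ge3$ and $r,k\ge1$ are integers, and $b=rM^2$. We construct a solution in which each of many blocks of $b$ variables looks nonempty, although the budget pays for only a small fraction of the blocks.

\begin{lemma}\label{lem:interp}
There is an absolute integer constant $K\ge2$ such that every real polynomial $F$ of degree at most $rM$ satisfies
\[
|F(0)|\le K^r\sum_{z=1}^{b}z^{-2}e^{-z/(2M)}\,|F(z)| .
\]
\end{lemma}

\begin{proof}
Let $S=\{1^2,\dots,M^2\}\cup\{2,3,5\}$. If $\deg F\le M$, Lagrange interpolation gives $F(0)=\sum_{z\in S}\lambda_zF(z)$, where $\lambda_z=\prod_{y\in S\setminus\{z\}}y/(y-z)$. For $i\in[M]$ we have
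\[
\prod_{j\in[M]\setminus\{i\}}\frac{j^2}{|j^2-i^2|}=\frac{2\,M!^2}{(M-i)!\,(M+i)!}=2\prod_{l=1}^i\Big(1-\frac{i}{M+l}\Big)\le2e^{-i^2/(2M)} .
\]
The nodes $2,3,5$ contribute a further factor $O(i^{-6})$, so $|\lambda_{i^2}|=O(i^{-6}e^{-i^2/(2M)})$. For $z\in\{2,3,5\}$ we have $|\lambda_z|=O(1)$, because $\prod_{j\ge1}j^2/|j^2-z|$ converges.

The norm $\|\sum_zc_zy^z\|=\sum_z|c_z|(1+z)^2e^{z/(2M)}$ on polynomials is submultiplicative. By the estimates above, $R(y)=1-\sum_{z\in S}\lambda_zy^z$ has norm at most an absolute constant $K$. A polynomial $\sum_zc_zy^z$ vanishes to order greater than $d$ at $y=1$ if and only if $\sum_zc_zF(z)=0$ whenever $\deg F\le d$. Hence $R$ vanishes to order greater than $M$ at $1$, and $R^r=\sum_{z=0}^bc_zy^z$ vanishes to order greater than $rM$. As $c_0=1$, we get $F(0)=-\sum_{z\ge1}c_zF(z)$ whenever $\deg F\le rM$. Finally, $\|R^r\|\le K^r$ gives $|c_z|\le K^rz^{-2}e^{-z/(2M)}$.
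\end{proof}

Define a distribution $\mu$ on $\{0,1\}^b$ as follows. The number $Z$ of ones takes the value $z\in[b]$ with probability
\[
w_z=\frac{1}{2k}\,z^{-3}e^{-z/(2M)},
\]
and the value $0$ with the remaining probability $w_0>0$. Given $Z$, the point is uniform. Note that $\E Z\le\frac1{2k}\sum_zz^{-2}\le1/k$.

\begin{lemma}\label{lem:block}
Let $q$ have degree at most $d$, where $d\ge1$. Under $\mu$,
\begin{enumerate}
\item[(a)] $\E q^2\le3kK^r\,\E[Zq^2]$, provided that $2d\le rM$;
\item[(b)] $\E[Zq^2]\le60Md\;\E q^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\E[x_I\mid Z=z]=\binom z{|I|}/\binom b{|I|}$, the function $F(z)=\E[q^2\mid Z=z]$ is a polynomial of degree at most $D=2d$. It is nonnegative on $\{0,\dots,b\}$. Lemma~\ref{lem:interp} gives $w_0F(0)\le2kK^r\E[Zq^2]$, and clearly $\sum_{z\ge1}w_zF(z)\le\E[Zq^2]$. This proves~(a).

For (b), put $s=10M$ and fix $a\in[s]$. Let $\phi_l=w_{a+ls}F(a+ls)$ for all $l\ge0$ with $a+ls\le b$, and let $\Phi=\sum_l\phi_l$. For such an $l>2D$, interpolation at $a,a+s,\dots,a+Ds$ gives
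\[
F(a+ls)\le\sum_{i=0}^D\binom li\binom{l-i-1}{D-i}F(a+is)\le4^l\sum_{i=0}^DF(a+is).
\]
For $i\le D$ we also have $w_{a+ls}\le e^{-5(l-i)}w_{a+is}\le12^{-l}w_{a+is}$. Thus $\phi_l\le3^{-l}\Phi$ for $l>2D$, and
\[
\sum_l(a+ls)\phi_l\le s\Big(2D+1+\sum_{l\ge5}(l+1)3^{-l}\Big)\Phi\le s(4d+2)\Phi\le60Md\,\Phi .
\]
Summing over $a$ proves (b).
\end{proof}

\begin{lemma}\label{lem:product}
Take $m=kb$ independent blocks with distribution $\mu$, and let $Z_i$ be the sum of the variables in block $i$. If $2t\le rM$, then the expectation is a level $t$ solution of
\[
\sum_{i=1}^mZ_i\le93b,\qquad 3kK^rZ_i\ge1\quad(i\in[m]).
\]
\end{lemma}

\begin{proof}
A true expectation is nonnegative on squares. For the constraint of block $i$, fix all other blocks and apply Lemma~\ref{lem:block}(a). It remains to check the budget.

Decompose the functions on one block into $\mu$-orthogonal spaces $V_0,\dots,V_b$, where $V_0\oplus\dots\oplus V_d$ consists of the polynomials of degree at most $d$. Let $f=\sum_df_d$ with $f_d\in V_d$. Multiplication by $Z$ raises the degree by at most one, so $\E[Zf_df_{d'}]=0$ for $|d-d'|\ge2$. Also $2\E[Zf_df_{d+1}]\le\E[Zf_d^2]+\E[Zf_{d+1}^2]$. Using $\E Z\le1/k$ for $d=0$ and Lemma~\ref{lem:block}(b) for $d\ge1$, we obtain
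\[
\E[Zf^2]\le3\sum_d\E[Zf_d^2]\le\sum_d\Big(\frac3k+180Md\Big)\E f_d^2 .
\]
In operator form this reads $Z\preceq3/k+180M\mathcal N$, where $\mathcal N$ acts on $V_d$ as multiplication by $d$. The inequality is preserved by tensoring with the identity on the other blocks.

A polynomial $q$ of total degree at most $t$ lies in the sum of the spaces $V_{d_1}\otimes\dots\otimes V_{d_m}$ with $\sum_id_i\le t$. On such a space $\sum_i\mathcal N_i$ acts as multiplication by $\sum_id_i$. Therefore
\[
\E\Big[q^2\sum_iZ_i\Big]\le\Big(\frac{3m}k+180Mt\Big)\E q^2\le93b\;\E q^2 .\qedhere
\]
\end{proof}

\section{Lower Bounds for \textsc{Total Tardiness} and \textsc{Min-Number of Tardy Jobs}}

\subsection{The Starting Linear Programs}\label{sec:lp}

Let $H=\sum_jp_j$. The time-indexed LP of~\cite{CMSV} has a variable $x_{js}\in[0,1]$ for the event that job $j$ completes at time $s\in[H]$. Write $u_{j\tau}=\sum_{s\ge\tau}x_{js}$. With the objective as a constraint, the program is
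\[
TI(T):\qquad\sum_{j,s}f_j(s)x_{js}\le T,\qquad\sum_sx_{js}=1\ \ \forall j,\qquad\sum_jp_ju_{j\tau}\ge H-\tau+1\ \ \forall\tau\in[H].
\]
Given an integral solution, run the jobs in the order of their assigned times. Every job then finishes by its assigned time, so the schedule costs at most $T$.

For \textsc{Min-number of tardy jobs} we use the LP of~\cite{KLM15}. Number the jobs by nondecreasing due date, and let $x_j\in[0,1]$ indicate that $j$ is tardy:
\[
LP(T):\qquad\sum_jx_j\le T,\qquad\sum_{j\le\ell}p_jx_j\ge D_\ell:=\sum_{j\le\ell}p_j-d_\ell\ \ \forall\ell .
\]
Among jobs with the same due date, the constraint of the last one implies the others.

Formally, $\Gamma(n,t,P)$ is the supremum of $\OPT/T$ over all instances with at most $n$ jobs of length at most $P$, and all $T>0$ for which $TI(T)$ has a level $t$ solution. We define $\Gamma_U(n,t,P)$ from $LP(T)$ in the same way. For $P\ge2$ both are at least $1$.

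Two properties of a level $t$ solution of $TI(T)$ will be needed. First, multiplying an assignment constraint by $x_{js}^2$ shows that $\pE[x_{js}x_{js'}]=0$ for $s\ne s'$. By Lemma~\ref{lem:facts}(a), any sum of variables of one job, such as $u_{j\tau}$, may therefore be treated as a $0/1$ variable at no loss of level. Second, for a set $Q$ of at most $t$ jobs, the numbers $\pE\prod_{j\in Q}x_{j\alpha_j}$ form a probability distribution on $\alpha\in[H]^Q$. These \emph{local distributions} are consistent under taking marginals. We write $\pE[\,\cdot\mid\alpha]$ for the solution conditioned on $\alpha$.

\subsection{The Integrality Gap Instances}

Let $k,r,t$ be positive integers with $r\le t$. Put $M=\lceil3t/r\rceil$, $b=rM^2$, $m=kb$ and $p=6kK^r$. Then $M\ge3$, $2t\le rM$ and $b\le16t^2/r$. For $r=t$ we have $b=9t$. Both instances consist of $m$ blocks of $b$ jobs.

\emph{Instance A} is for \textsc{Total tardiness}. Every job has length $p$, and the jobs of block $i$ have due date $ibp-1$. In any schedule, some job of the first $i$ blocks completes at time $ibp$ or later, so it is overdue during $(ibp-1,ibp]$. These $m$ unit intervals are disjoint, and hence $\OPT\ge m$.

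\emph{Instance B} is the instance of~\cite{KLM15} for \textsc{Min-number of tardy jobs}, with other parameters. The jobs of block $i$ have length $p^i$ and due date $b\sum_{l=1}^ip^l-\sum_{l=0}^{i-1}p^l$. The demand at the end of block $i$ is thus $\sum_{l=0}^{i-1}p^l\le2p^{i-1}$. By induction on $i$, the first $i$ blocks contain at least $i$ tardy jobs. Indeed, if they contained only $i-1$, the induction hypothesis would bound the total length of these by $p+\dots+p^{i-1}$, which is one less than the demand. So again $\OPT\ge m$.

\subsection{Proof of the Integrality Gaps}

\begin{theorem}\label{thm:inst}
Let $k,r,t$ be positive integers with $r\le t$. The gap at level $t$ is at least $k/93$
\begin{enumerate}
\item[(a)] for $TI(T)$, on a \textsc{Total tardiness} instance with at most $256kt^4/r^2$ jobs, all of length $6kK^r$;
\item[(b)] for $LP(T)$, on an instance with $81kt^2$ jobs of length at most $(6kK^t)^{9kt}$.
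\end{enumerate}
\end{theorem}

\begin{proof}
Take the solution of Lemma~\ref{lem:product}, with one variable $x_j$ per job. It satisfies $pZ_i\ge2$ and $\sum_jx_j\le T:=93b$, and we have $m/T=k/93$.

For (a), use Instance A. For $j$ in block $i$, substitute $x_{j,ibp}=x_j$ and $x_{j,ibp-1}=1-x_j$, and set all other variables to zero. The assignment constraints hold identically, and the cost is $\sum_jx_j$. For $(i-1)bp<\tau<ibp$, the left side of the covering constraint is the constant $H-(i-1)bp\ge H-\tau+1$. For $\tau=ibp$, the constraint becomes $pZ_i\ge1$. So we have a level $t$ solution of $TI(T)$.

For (b), use Instance B with $r=t$. The constraint of block $i$ follows from $p^iZ_i\ge2p^{i-1}$.
\end{proof}

From now on we write $\nu=n/t^4$, $\Lambda=\log(2+P/\nu)$ and $L=\log P$.

\begin{theorem}\label{thm:lower}
The lower bounds in~\eqref{eq:main} and~\eqref{eq:mainU} hold.
\end{theorem}

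\begin{proof}
Let $r=\min\{t,\lceil\Lambda/(2\log K)\rceil\}$ and $k=\lfloor\min\{\nu r^2/256,\,PK^{-r}/6\}\rfloor$. Theorem~\ref{thm:inst}(a), or the bound $\Gamma\ge1$ if $k=0$, gives $\Gamma=\Omega(1+\min\{\nu r^2,PK^{-r}\})$. Here $\nu r^2=\Omega(\min\{n/t^2,\nu\Lambda^2\})$. Moreover $PK^{-r}\ge P/(K\sqrt{2+P/\nu})$. This is $\Omega(P)$ if $P\le\nu$, and otherwise it is $\Omega(\nu\sqrt{P/\nu})=\Omega(\nu\Lambda^2)$.

For $\Gamma_U$, let $k=\lfloor c\min\{n/t^2,\,L/(t(t+\log L))\}\rfloor$ with a small absolute constant $c>0$. We may assume $k\ge1$. Since $k\le L$, we have $81kt^2\le n$ and $9kt\log(6kK^t)\le L$. Now apply Theorem~\ref{thm:inst}(b).
\end{proof}

\section{Matching Upper Bounds}\label{sec:upper}

\subsection{Deriving Knapsack-Cover Inequalities}

For an integer $h\ge2$, put $\eta(h)=0$ if $h<t$, and $\eta(h)=2^{-\lfloor t^2/(36h)\rfloor}$ otherwise.

\begin{lemma}\label{lem:kc}
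Let a level $t$ solution satisfy $\sum_{j\in J}p_jx_j\ge D$, where $D>0$ and $0<p_j\le RD$. Let $B=\{j\in J:p_j\ge D\}$ and $z=\sum_{j\in B}x_j$. If the solution also satisfies $z\le h$, then
\[
(1+R\,\eta(h))\sum_{j\in J}\min\{p_j,D\}\,\pE x_j\ge D .
\]
\end{lemma}

\begin{proof}
We first find a univariate polynomial $q$ of degree less than $t$ with
\begin{equation}\label{eq:q}
q(0)^2=1,\qquad|q|\le1\text{ on }[0,h],\qquad\pE[zq(z)^2]\le\eta(h)\,\pE z .
\end{equation}
We use two facts about $\binom{z-1}r$. It is bounded by $1$ in absolute value on $[0,r+1]$, because $\prod_{l=1}^r|z-l|\le i!\,(r-i)!$ for $z\in[i,i+1]$ and $0\le i\le r$. Also
\begin{equation}\label{eq:binom}
z\binom{z-1}r=(r+1)\sum_{I\subseteq B,\ |I|=r+1}x_I .
\end{equation}

If $h<t$, take $q=\binom{z-1}h$. Then $\pE[zq^2]=0$ by~\eqref{eq:binom} and Lemma~\ref{lem:facts}(a),(b).

If $h\ge t$, let $r=\lfloor t^2/(36h)\rfloor$. For $r=0$ take $q=1$. For $r\ge1$ we have $r+1<h$. Put $N=\lceil\sqrt{6h/r}\rceil$, so that $r+1+rN\le3r+\sqrt{6hr}\le6\sqrt{hr}\le t$. Let $G$ be the polynomial of degree $N-1$ given by the Fej\'er kernel,
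\[
G(h\sin^2\theta)=\frac{\sin^2N\theta}{N^2\sin^2\theta}.
\]
Then $G(0)=1$ and $0\le G(z)\le\min\{1,r/(6z)\}$ on $(0,h]$. Take $q=\binom{z-1}rG^r$, of degree $rN$. On $[0,r+1]$ we have $|q|\le1$, and on $[r+1,h]$ we have $0\le q\le(ez/r)^r(r/(6z))^r\le2^{-r}$. It follows that
\[
\pE[zq^2]\le2^{-r}\,\pE[zq]\le2^{-r}\,\pE z .
\]
The first step uses~\eqref{eq:binom} and Lemma~\ref{lem:facts}(c) with $|I|=r+1$ and $\phi=G^r(2^{-r}-q)$. The second uses the same lemma with $|I|=1$ and $\phi=1-q$. This proves~\eqref{eq:q}.

Lemma~\ref{lem:facts}(c) also gives $\pE[x_jq^2]\le\pE x_j$ for all $j$. The polynomial $\phi=1-(1-q^2)/z$ is nonnegative on $[1,h]$, so $\pE[z\phi]\ge0$, that is, $\pE q^2\ge1-\pE z$. Now multiply the satisfied inequality $RDz+\sum_{j\in J\setminus B}p_jx_j\ge D$ by $q^2$. We obtain
\[
RD\,\eta(h)\,\pE z+\sum_{j\in J\setminus B}p_j\,\pE x_j\ge D(1-\pE z),
\]
which implies the claim.
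\end{proof}

\subsection{Arbitrary Cost Functions}

For $A\subseteq[n]$ let $D(\tau,A)=H-\tau+1-\sum_{j\in A}p_j$. The primal-dual analysis of~\cite[Section~2]{CMSV} gives the following.

\begin{theorem}[Cheung, Mestre, Shmoys and Verschae]\label{thm:cmsv}
Let $\xi\ge0$ satisfy
\begin{equation}\label{eq:kc}
\sum_{j\notin A}\min\{p_j,D(\tau,A)\}\sum_{s\ge\tau}\xi_{js}\ge D(\tau,A)
\end{equation}
for all $\tau\in[H]$ and all $A$ with $D(\tau,A)>0$. Then $\OPT\le4\sum_{j,s}f_j(s)\xi_{js}$.
\end{theorem}

\begin{theorem}\label{thm:upper}
If $TI(T)$ has a level $t$ solution and $T>0$, then for every integer $b\ge1$,
\[
\OPT\le4T\Big(1+P\,\eta(2b)+\frac n{b^2}\Big).
\]
Moreover, the upper bound in~\eqref{eq:main} holds.
\end{theorem}

\begin{proof}
Start from $\xi_{js}=(1+P\eta(2b))\,\pE x_{js}$. For each job $j$, add $1/b$ to $\xi_{js}$ at the last $s$ with $f_j(s)\le T/b$, if there is one. The additions cost at most $nT/b^2$. By Theorem~\ref{thm:cmsv} it suffices to verify~\eqref{eq:kc}.

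Fix $\tau$ and $A$ with $D=D(\tau,A)\ge1$, and let $B=\{j\notin A:p_j\ge D\}$. Call $j$ cheap if $f_j(\tau)\le T/b$. If $B$ contains at least $b$ cheap jobs, the additions alone give~\eqref{eq:kc}. Otherwise the solution satisfies $\sum_{j\in B}u_{j\tau}\le2b$, since the budget constraint bounds the contribution of the jobs that are not cheap by $b$. It also satisfies $\sum_{j\notin A}p_ju_{j\tau}\ge D$. Lemma~\ref{lem:kc}, applied to the variables $u_{j\tau}$ with $R=P$, gives~\eqref{eq:kc}.

We now derive the three terms of~\eqref{eq:main}. The choice $b=n$ gives $\Gamma=O(P)$.

For $t\ge3$, the choice $b=\lfloor(t-1)/2\rfloor$ gives $\Gamma=O(1+n/t^2)$. For $t\le2$, assign each job to the last $s$ with $\pE x_{js}>0$. This satisfies the covering constraints, and each job costs at most $T$ by Lemma~\ref{lem:facts}(b). So $\Gamma\le n=O(n/t^2)$.

Finally, let $r=\lceil\Lambda\rceil$. If $t<72r$, then $n/t^2=O(\nu\Lambda^2)$ and the previous bound suffices. Otherwise take $b=\lfloor t^2/(72r)\rfloor$. Then $P\eta(2b)\le P2^{-r}\le\nu$ and $n/b^2=O(\nu\Lambda^2)$. As $\Lambda\ge1$, we get $\Gamma=O(1+\nu\Lambda^2)$.
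\end{proof}

\subsection{\textsc{Min-Number of Tardy Jobs}}

\begin{theorem}\label{thm:upperU}
The upper bound in~\eqref{eq:mainU} holds.
\end{theorem}

\begin{proof}
Take a level $t$ solution of $LP(T)$. Substitute $x_{jH}=x_j$ and $x_{jd_j}=1-x_j$ if $d_j<H$, and $x_{jH}=1$ otherwise. The covering constraint of $TI(T)$ at $\tau$ becomes $\sum_{j:d_j<\tau}p_j(1-x_j)\le\tau-1$, which follows from the constraints of $LP(T)$. Hence $\Gamma_U\le\Gamma=O(1+n/t^2)$.

For the second term we may assume $T\ge1$, since otherwise all $\pE x_j$ vanish and $\OPT=0$. Let $h=\lfloor T\rfloor+1\le2T$. For a parameter $\gamma\ge2$ let $R=\gamma/\eta(h)\in[2,\infty]$. We declare three sets of jobs tardy.
\begin{itemize}
\item $A=\{j:\pE x_j\ge1/(4\gamma)\}$. Put $\xi_j=4\gamma\,\pE x_j<1$ for $j\notin A$, and $\xi_j=0$ for $j\in A$.
\item $X$ contains, for each $i\ge1$, the first job outside $A$ with length in $[R^i,R^{i+1})$, if there is one. For $R=\infty$ it is empty.
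\item $Y$ is built in steps $\ell=1,2,\dots$. Whenever $\lfloor\xi_1+\dots+\xi_\ell\rfloor$ increases, we add a longest job of $[\ell]\setminus A$ that is not yet in $Y$. Job $\ell$ itself is always a candidate.
\end{itemize}
Then $|A|+|Y|\le4\gamma T$ and $|X|\le L/\log R$.

To check constraint $\ell$, let $J=[\ell]\setminus A$ and assume that $D=D_\ell-\sum_{j\in A\cap[\ell]}p_j\ge1$. If some $j\in J$ has $p_j\ge RD$, then $X\cap J$ contains a job of length at least $D$, and we are done. Otherwise Lemma~\ref{lem:kc} (with any large finite $R$ if $\eta(h)=0$) gives $\sum_{j\in J}\min\{p_j,D\}\xi_j\ge2D$.

For $y>0$ let $J_y=\{j\in J:p_j\ge y\}$. Let $\ell_0\in\{0,\dots,\ell\}$ be the last step after which all of $J_y\cap[\ell_0]$ is in $Y$. Steps $\ell_0+1,\dots,\ell$ add at least $\sum_{\ell_0<j\le\ell}\xi_j-1$ jobs, and by the choice of $\ell_0$ all of them lie in $J_y$. Hence $|Y\cap J_y|\ge\sum_{j\in J_y}\xi_j-1$. Integrating over $y\in(0,D]$ gives $\sum_{j\in Y\cap J}\min\{p_j,D\}\ge2D-D$. So the constraint holds.

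We have shown that $\OPT/T\le4\gamma+L/(T\log R)$. If $h<t$, then $\gamma=2$ gives the bound $8$. If $h\ge t$, then
\[
T\log R\ge\frac h2\max\Big\{\log\gamma,\frac{t^2}{36h}\Big\}=\Omega\big(t(t+\log\gamma)\big).
\]
Take $\gamma=2$ if $t\ge\log L$. Otherwise take $\gamma=2\sqrt L$, which is then $O(L/(t(t+\log L)))$.
\end{proof}

\section{Convergence to the Optimum}\label{sec:conv}

We now round with a loss of only $1+\eps$. At each time, about $\sqrt n\log^2n$ jobs are drawn exactly from a local distribution, and the others are controlled by concentration. The first lemma provides the concentration, and the second joins the local distributions.

\begin{lemma}\label{lem:tilt}
Let $0<\eps\le1$, $\beta=1+\eps$ and $k\ge1$. Let $x_1,\dots,x_N$ be some of the variables of $TI(T)$, and let $d$ be the least even integer with $d\ge k(1+\ln N)/\eps$. Suppose that a solution $\pE$ of level at least $2d+t'$ satisfies $\sum_i\omega_ix_i\le k$, where $0<\omega_i\le1$. Then it has a reweighting $\pE'$, of level at least $d+t'$, with the following property. If $a=\sum_ia_ix_i$ with $0\le a_i\le\omega_i$, and $\alpha$ is drawn from a local distribution of $\pE'$ on at most $t'$ jobs, then for all $\lambda>0$,
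\[
\Pr\Big[\pE'[a\mid\alpha]>\beta^3\big(\pE'a+1+\lambda/\eps\big)\Big]\le e^{-\lambda}.
\]
\end{lemma}

\begin{proof}
For $v\in[0,1+\ln N]^N$ let $\ell_v=1+\frac1d\sum_iv_i\omega_ix_i$. The solution satisfies $1\le\ell_v\le\beta$. Since monomials are squares, every $f$ of degree at most $2d$ with nonnegative coefficients obeys
\begin{equation}\label{eq:sandwich}
\pE f\le\pE[\ell_vf]\le\beta\,\pE f .
\end{equation}
Choose $v$ in the box to maximize $\ln\pE\ell_v^d-\frac1N\sum_i\omega_ie^{v_i}$. Put $\ell=\ell_v$, and let $\pE'$ be the reweighting by the square $\ell^d$.

If $v_i>0$, the $i$-th partial derivative is nonnegative. With~\eqref{eq:sandwich} this gives
\[
\frac{e^{v_i}}N\le\frac{\pE[\ell^{d-1}x_i]}{\pE\ell^d}\le\pE'x_i\le1 .
\]
So for every $i$ we have $v_i\le\ln N$ and $e^{v_i}/N\le\pE'x_i+1/N$. Put $\delta_i=\eps a_i/\omega_i\in[0,\eps]$. Then $v+\delta$ lies in the box and $e^{\delta_i}-1\le\beta\delta_i$. By maximality,
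\[
\ln\frac{\pE(\ell+\eps a/d)^d}{\pE\ell^d}\le\frac1N\sum_i\omega_ie^{v_i}(e^{\delta_i}-1)\le\eps\beta\,(\pE'a+1).
\]
Expand the numerator by the binomial theorem. By~\eqref{eq:sandwich}, $\pE[\ell^{d-i}a^i]\ge\beta^{-i}\pE[\ell^da^i]$. Hence the ratio on the left is at least $\pE'\psi(a)$, where $\psi(y)=(1+\eps y/(\beta d))^d$.

Let $m_\alpha=\pE'[a\mid\alpha]\in[0,k]$. As $d$ is even, $\psi$ is convex on $\mathbb R$. So $\psi$ minus its tangent at $m_\alpha$ is a sum of squares, and
\[
\pE'[\psi(a)\mid\alpha]\ge\psi(m_\alpha)\ge\exp(\eps m_\alpha/\beta^2).
\]
The last step uses $\ln(1+y)\ge y/\beta$ on $[0,\eps]$. Averaging over $\alpha$ gives $\E\exp(\eps m_\alpha/\beta^2)\le\exp(\eps\beta(\pE'a+1))$, and Markov's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:glue}
Consider a finite list of intervals in $[H]$. Let $Q_\tau$ consist of the first $b'$ members that contain $\tau$, or of all such members if there are fewer. Suppose that every set of at most $3b'$ members has a prescribed distribution on assignments of values in $[H]$, and that these distributions are consistent. Then some random assignment to the whole list has the prescribed distribution on every $Q_\tau$ and on every single member.
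\end{lemma}

\begin{proof}
Let $\vartheta(\tau)$ be the position in the list of the $b'$-th member containing $\tau$, or $\infty$ if there is none. Process the times by nonincreasing $\vartheta$, starting with two sentinels $0$ and $H+1$ whose sets are empty. We maintain that $Q_\sigma\cup Q_{\sigma'}$ has its prescribed distribution whenever $\sigma<\sigma'$ are consecutive processed times.

Let $\tau$ be the next time, with processed neighbours $\sigma<\tau<\sigma'$. Suppose that $I\in Q_\tau$ already has a value, say because it belongs to the set of a time at most $\sigma$. Then $\sigma\in I$, and the position of $I$ is at most $\vartheta(\tau)\le\vartheta(\sigma)$. So $I\in Q_\sigma$. By symmetry, all members of $Q_\tau$ that have a value lie in $Q_\sigma\cup Q_{\sigma'}$. Draw the others from the distribution prescribed on $Q_\sigma\cup Q_\tau\cup Q_{\sigma'}$, conditioned on the values on $Q_\sigma\cup Q_{\sigma'}$. This maintains the invariant. At the end, draw the members that lie in no $Q_\tau$ from their own distributions.
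\end{proof}

\begin{theorem}\label{thm:conv}
For every $\eps>0$ there is a constant $C_\eps$ such that $\Gamma(n,t,P)\le1+\eps$ for all $P$, all $n\ge2$ and all $t\ge C_\eps\sqrt n\log^2n$.
\end{theorem}

\begin{proof}
Let $\eps\le1$ and $\beta=1+\eps$. It suffices to prove $\OPT\le\beta^9T$. Since $n$ is only an upper bound on the number of jobs, we may assume that it is large in terms of $\eps$. Put
\[
k=\lceil\sqrt n\log n\rceil,\qquad\rho=c/\sqrt n,\qquad b=\lceil C\sqrt n\log n\rceil,\qquad b'=\lceil b(3+2\log n)\rceil .
\]
We will choose $c$ small and then $C$ large, both depending only on $\eps$. Implied constants may depend on $\eps$, but not on $c$ or $C$. The argument uses $O(k\log n)+3b'$ levels.

\paragraph{Preprocessing.}
Replace each cost $f_j(s)$ by the next strictly larger multiple of $\eps T/n$. The solution satisfies the new budget constraint with $\beta T$ in place of $T$. Rescale so that this budget is $1$; all costs are then at least $\eps/(2n)$. For each job, merge the variables of equal cost into the one with the latest time. This preserves all constraints. By Lemma~\ref{lem:facts}(b), only $O(n^2)$ variables now have a nonzero value. Variables of value zero remain zero under reweighting, and we discard them throughout.

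Call a variable expensive if it costs more than $1/k$. Any product of $k$ distinct expensive variables has value zero. Condition on an inclusion-maximal set of fewer than $k$ expensive variables whose product has positive value. Afterwards every job is either fixed to one time or has no expensive variable. If all jobs are fixed, we are done. Otherwise apply Lemma~\ref{lem:tilt} with $t'=3b'$ to the variables of the other jobs, with
\[
\omega_{js}=kf_j(s)\in[\omega_0,1],\qquad\omega_0=\eps k/(2n).
\]
Call the result $\pE$ again.

The \emph{support} of job $j$ is the set of $s$ with $\pE x_{js}>0$. We will assign each job to a time in its support. It is then enough to check the covering constraints at $O(n^2)$ \emph{critical} times, namely $\tau=1$ and the successors of support times.

\paragraph{Cutting the jobs into pieces.}
Let $y_{j\tau}=\pE u_{j\tau}$, and let $s_{j0}$ be the last $\tau$ with $y_{j\tau}\ge\beta^{-5}$. Let $\hat C_j\ge s_{j0}$ be a random support time with $\Pr[\hat C_j\ge\tau]=\min\{1,\beta^5y_{j\tau}\}$. Then $\sum_j\E f_j(\hat C_j)\le\beta^5$.

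For $\theta\in[0,1)$, group the support times $s>s_{j0}$ by the value of $\lfloor\eps\ln f_j(s)+\theta\rfloor$. Let $s_{j1}<s_{j2}<\cdots$ be the last times of the groups. The intervals $(s_{j,i-1},s_{ji}]$ are the \emph{pieces} of $j$. Each job has $O(\log n)$ pieces, and they are disjoint.

Fix a support time $s$. The costs $f_j(s_{ji})$ with $i\ge1$ and $s_{ji}<s$ are bounded by distinct thresholds $e^{(g-\theta)/\eps}\le f_j(s)$ with $g\in\mathbb Z$. For uniform $\theta$, their sum thus has mean at most $\int_{-\infty}^{\eps\ln f_j(s)}e^{y/\eps}\,dy=\eps f_j(s)$. So we can fix $\theta$ with
\begin{equation}\label{eq:shift}
\sum_j\E\Big[f_j(\hat C_j)+\sum_{i\ge1:\ s_{ji}<\hat C_j}f_j(s_{ji})\Big]\le\beta^6 .
\end{equation}

For a piece $I$ of job $j$, write $p_I=p_j$ and $u_{I\tau}=u_{j\tau}$. Let $\omega_I$ be the least $\omega_{js}$ over the support times $s\in I$, so that $f_j(\max I)\le e^{1/\eps}\omega_I/k$. The \emph{density} $\pi_I$ is $p_I/\omega_I$ rounded up to a power of two. Call $I$ \emph{shallow} if some time in $I$, its \emph{witness}, lies in fewer than $b$ pieces of density at least $\pi_I$. Otherwise call $I$ \emph{deep}.

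Any time $\tau$ lies in at most $2b$ shallow pieces of any one density. Indeed, among those whose witness is at or after $\tau$, all contain the earliest of these witnesses, so there are fewer than $b$ of them. The same holds for witnesses before $\tau$.

\paragraph{The rounding.}
List the shallow pieces by nonincreasing density. For each set of at most $3b'$ of them, prescribe the distribution in which every piece receives the time of its job in the local distribution. Let $Q_\tau$ be as in Lemma~\ref{lem:glue}. Perform three independent experiments.
\begin{enumerate}
\item Draw times $C_I$ for the shallow pieces by Lemma~\ref{lem:glue}.
\item For each deep piece $I$, of job $j$ say, independently draw $C_I$ with $\Pr[C_I\ge\tau]=\min\{1,\beta^4y_{j\tau}\}$.
\item \emph{Mark} each piece $I$ independently with probability $\rho/\omega_I$, which is at most $1$ for large $n$.
\end{enumerate}
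Assign job $j$ to the largest of the following times: $s_{j0}$; the times $\min\{C_I,\max I\}$ of its pieces with $C_I\ge\min I$; and the right ends of its marked pieces.

\paragraph{Cost.}
For a piece $I$ of job $j$, let $\phi_I(s)=f_j(\min\{s,\max I\})-f_j(s_{j0})$ if $s\ge\min I$, and $\phi_I(s)=0$ otherwise. Apart from the marks, job $j$ costs at most $f_j(s_{j0})+\sum_I\phi_I(C_I)$. Each $\phi_I$ is nondecreasing, and $C_I$ is stochastically dominated by $\hat C_j$. So the expected total of these costs is at most the left side of~\eqref{eq:shift}. The marks add $O(n\log n)\cdot\rho/k=O(c)$ in expectation. For small $c$ the expected cost is therefore at most $\beta^7$.

\paragraph{Feasibility.}
Fix a critical time $\tau$. Below, ``with high probability'' means with probability $1-O(n^{-3})$. By the Chernoff bound, a sum of independent $[0,1]$ variables with mean $m$ is at least $m/\beta-O(\log n)$ with high probability.

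The pieces in $Q_\tau$ belong to distinct jobs, and their times $\alpha$ follow the local distribution. The conditioned solution satisfies the covering constraint, so $\sum_jp_j\pE[u_{j\tau}\mid\alpha]\ge H-\tau+1$. A job with no piece containing $\tau$ has either $s_{j0}\ge\tau$ or $\pE[u_{j\tau}\mid\alpha]=0$. It is therefore enough that the marked pieces $I\ni\tau$ with $C_I<\tau$ have $\sum_Ip_I\ge\Delta$, where
\[
\Delta=\sum_{I\ni\tau}p_I\big(\pE[u_{I\tau}\mid\alpha]-\mathbf 1[C_I\ge\tau]\big).
\]
The pieces in $Q_\tau$ contribute zero to $\Delta$. If fewer than $b$ pieces contain $\tau$, they all lie in $Q_\tau$ and we are done. Otherwise let $W$ be a set of $b$ densest pieces containing $\tau$, and let $\pi$ be the least density in $W$. From now on we consider only pieces containing $\tau$.

We first bound $\Delta$. Fewer than $b$ pieces have density above $\pi$, and all of these are shallow. So at most $b+2b(1+\log n)\le b'$ shallow pieces have density at least $\pi/n$, and all of these lie in $Q_\tau$. Each other shallow piece has $p_I\le\pi_I<\pi/n$, so together they contribute at most $\pi$.

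A deep piece has $\pi_I\le\pi$, and hence $p_I/\pi\le\omega_I\le\omega_{js}$ for all support times $s\ge\tau$ of its job $j$. So Lemma~\ref{lem:tilt} applies to $a=\pi^{-1}\sum_{I\text{ deep}}p_Iu_{I\tau}$. It gives $\pE[a\mid\alpha]\le\beta^3\pE a+O(\log n)$ with high probability. On the other hand, $\pi^{-1}\sum_{I\text{ deep}}p_I\mathbf 1[C_I\ge\tau]$ is a sum of independent $[0,1]$ variables with mean $\beta^4\pE a$. With high probability it is at least $\beta^3\pE a-O(\log n)$. Hence $\Delta\le O(\pi\log n)$ with high probability.

Next we count the pieces of $W$ with $C_I<\tau$. Recall that $\pE u_{I\tau}<\beta^{-5}$ for all $I\ni\tau$. Split $W$ into its deep part $W_d$ and its shallow part $W_s\subseteq Q_\tau$. The pieces of $W_d$ have $C_I<\tau$ independently, each with probability at least $1-1/\beta\ge\eps/2$. For $W_s$, apply Lemma~\ref{lem:tilt} to $\omega_0\sum_{I\in W_s}u_{I\tau}$. Since $\log n/\omega_0=O(\sqrt n)$, with high probability at most $|W_s|/\beta+O(\sqrt n)$ of these pieces have $C_I\ge\tau$. Altogether, with high probability at least $\eps b/4-O(\sqrt n)\ge\eps b/8$ pieces of $W$ have $C_I<\tau$.

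Condition on such an outcome of the first two experiments. The sum of $\omega_I$ over the marked pieces among these has mean at least $\rho\eps b/8$. Each $I\in W$ has $p_I\ge\pi\omega_I/2$. So with high probability these marked pieces have
\[
\sum_Ip_I\ge\frac\pi2\Big(\frac{cC\eps}{16}\log n-O(\log n)\Big),
\]
which is at least $\Delta$ once $C$ is large.

By a union bound over the critical times, the assignment is feasible with probability $1-O(1/n)$. Some feasible outcome therefore costs at most $\beta^7/(1-O(1/n))\le\beta^8$. In the original costs this is at most $\beta^9T$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:facts}}\label{app}

(a) We have $\pE x_I=\pE x_I^2\ge0$. If this value is zero, the Cauchy--Schwarz inequality gives $\pE[x_Ix_{I'}]=0$ whenever $|I'|\le t+1$. Given $J\supseteq I$, choose $I'$ with $I\subseteq I'\subseteq J$ and $|I'|=\min\{|J|,t+1\}$. Then $\pE x_{I'}=0$, and the same argument gives $\pE x_J=\pE[x_{I'}x_{J\setminus I'}]=0$.

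(b) Multiplying the constraint by $x_I^2$ and using (a) gives $0\le(T-\sum_{i\in I}c_i)\,\pE x_I$.

(c) By the Markov--Luk\'acs theorem~\cite[Theorem~1.21.1]{Sze}, we can write $\phi=(z-i)\sigma_1+(h-z)\sigma_2$, where $\sigma_1$ and $\sigma_2$ are sums of squares of polynomials of degree at most $\frac12\deg\phi$. For even degree, this form is obtained from the usual one by multiplying with $1=((z-i)+(h-z))/(h-i)$. Since $x_I(z-i)=x_I\sum_{j\in B\setminus I}x_j$, we have
\[
x_I\phi(z)=\sum_{j\in B\setminus I}x_j\,x_I^2\sigma_1(z)+(h-z)\,x_I^2\sigma_2(z).
\]
Each term is the left side of a satisfied inequality times a sum of squares of polynomials of degree at most $t$. Hence $\pE[x_I\phi(z)]\ge0$. \qed

\end{document}
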